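\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Trace}{Trace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}} }

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{On the intersection of cycles\\ in nearly smooth complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parag{Abstract} Barlet and Magn\'usson showed that properly intersecting cycles in a nearly smooth complex space have a rational intersection cycle, which may be computed in any local model. We give a short proof in which no cycle is moved: two models are compared along their fibre product, and the theorem reduces to the commutativity and associativity of intersection in a manifold. Their results on fundamental classes and on analytic families are recovered as consequences.

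\parag{AMS classification} 32 C 20 - 32 C 25 - 32 C 36.

\parag{Key words} Nearly Smooth Space - Local Degree - Intersection Cycle - Descent of Cycles - Fundamental Class.

\tableofcontents

\section*{Introduction}

A normal complex space $M$ is nearly smooth when it is locally the image of a manifold under a proper finite map $q$, called a local model. The main theorem of Barlet and Magn\'usson ([B-M], theorem 3.1.5) says that, if two cycles $X$ and $Y$ intersect properly in $M$, the rational cycles
$$
\frac{1}{\deg q}\, q_*(q^*X\cdot q^*Y)
$$
do not depend on $q$, and so define a cycle $X\cap_M Y$. Their proof deforms $X$ and $Y$ until no component of the intersection lies in the singular set, and applies the projection formula on the regular part. It then passes to the limit by means of the pull-back, intersection and direct image theorems for analytic families of cycles. A second deformation argument gives $q^*(X\cap_MY)=q^*X\cdot q^*Y$.

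We obtain both results together, with no moving lemma, no analytic families and no projection formula. The fibre product $\Gamma$ of two models $M_1$ and $M_2$ is singular in general, but it is a cycle in the \emph{manifold} $M_1\times M_2$. A count of sheets shows that a cycle in $M_1$ and a cycle in $M_2$ come from the same cycle in $M$ exactly when they cut the same cycle on $\Gamma$. This condition is stable under products, and the theorem follows. The proof occupies section 2. In section 3 we deduce the existence of fundamental classes, the cup product formula and the results on families. The product $X._fY$ of [B-M], which is built on these results, is not revisited.

The method has relatives. For a quotient by a finite group one classically multiplies invariant cycles ([Fult], example 8.3.12). Descent along a fibre product is a familiar substitute for invariance in algebraic intersection theory; see [V.89] and [Ki.92] for rational classes and [A.15] for cycles. The exchange of factors in our equation (\ref{eq.swap}) is the mechanism that makes the product of ``nice'' cycles in [A-SK] well defined. That paper compares its product with the one of [B-M] for cycles coming from regular embeddings. Here we use the fact that \emph{every} cycle of $M$ gives a nice cycle of $\Gamma$, in two ways.

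Liu [L.26] and Xu [X.26] have recently proved that nearly smooth spaces have quotient singularities, which offers another route to the theorem, through the classical case. Both of their proofs rely on reduction to positive characteristic, and we do not use their result.

\section{Preliminaries}

Complex spaces are reduced and pure dimensional. A \emph{cycle} is a locally finite sum, with positive rational coefficients, of closed irreducible analytic subsets of one dimension. If $x$ is a smooth point of the support $|X|$ of a cycle $X$, then $X(x)$ denotes the coefficient of the component through $x$. \emph{Generic} means outside a nowhere dense analytic subset.

\subsection{Local models}

\begin{defn}
Let $M$ be a normal complex space of dimension $n$. A {\bf\em local model} is a proper, finite and surjective holomorphic map $q:\tilde M\to M'$ from an $n$-dimensional complex manifold to an open subset of $M$. The space $M$ is {\bf\em nearly smooth} if the images of its local models cover it.
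\end{defn}

We allow $\tilde M$ to be disconnected, so that a model can be restricted over any open subset of $M'$. As $M$ is normal, $q$ is open and is a branched covering (see [G-R]). Its \emph{local degree} $e_q(a)$ at a point $a$ is the number of points near $a$ in the fibre over a generic point near $q(a)$. The local degrees in any fibre add up to $\deg q$.

An open finite map preserves local dimensions. So, if $V\subset M'$ is analytic of pure dimension, $q^{-1}(V)$ has the same pure dimension. Over the generic points of $V$ the map $q^{-1}(V)\to V$ is an unbranched covering of manifolds. There $e_q$ is locally constant, because near a point $a$ a single sheet carries the whole local degree.

The pull-back $q^*X$ of a cycle $X$, that is the graph cycle of the fibres of $q$ over $X$, has support $q^{-1}(|X|)$ and coefficients
\begin{equation}\label{eq.pb}
(q^*X)(a)=e_q(a)\,X(q(a))\qquad\text{for generic } a\in q^{-1}(|X|).
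\end{equation}
The direct image $q_*$ adds up the coefficients in a generic fibre. Hence
\begin{equation}\label{eq.deg}
q_*q^*X=(\deg q)\,X \qquad\text{on } M',
\end{equation}
and in particular $q^*$ is injective on the cycles of $M'$.

\subsection{Intersection in a manifold}

Two cycles of codimensions $p$ and $p'$ \emph{intersect properly} if the intersection of their supports is empty or of pure codimension $p+p'$. In a manifold we write $A\cdot B$ for the intersection cycle; its support is $|A|\cap|B|$. We use only the following classical facts (see [D.69], or [Ch] \S\S 10 and 12).

\begin{itemize}
\item[(I1)] The product is local, bilinear, commutative and associative, as long as the intersections involved are proper. Transversal submanifolds meet with coefficient $1$. For a manifold $P$ one has $(A\times P)\cdot(B\times P)=(A\cdot B)\times P$.
\item[(I2)] Let $N$ and $P$ be manifolds and let $G\subset N\times P$ be an analytic subset of pure dimension $\dim N$, finite over $N$. The coefficient of a point $(a,b)$ in $G\cdot(\{a\}\times P)$ is the number of points of $G$ near $(a,b)$ that lie over a generic point near $a$.
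\end{itemize}

\section{Geometric intersection theory}

\subsection{Comparison of two local models}

Let $q_1:M_1\to M'$ and $q_2:M_2\to M'$ be two local models over the same open set, possibly equal, with local degrees $e_1$ and $e_2$. We regard
$$
\Gamma:=\{(a,b)\in M_1\times M_2 \ / \ q_1(a)=q_2(b)\}
$$
as a reduced cycle in the manifold $M_1\times M_2$. The two projections of $\Gamma$ are proper, finite and open, because $q_2$ and $q_1$ are. So $\Gamma$ has pure dimension $n$.

\begin{lemma}\label{count}
Let $A$ be a cycle in $M_1$. Then $\Gamma$ and $A\times M_2$ intersect properly, and at a generic point $(a,b)$ of its support the cycle $\Gamma\cdot(A\times M_2)$ has coefficient $A(a)\,e_2(b)$.
\end{lemma}

\parag{Proof} The set $C:=\Gamma\cap(|A|\times M_2)$ is finite and open over $|A|$. So it has pure dimension $\dim A$, which means that the intersection is proper.

At a generic point $(a,b)$ of $C$ the projection $C\to|A|$ is a local isomorphism of manifolds. Let $L\subset M_1$ be a germ of submanifold at $a$, transversal to $|A|$ and of complementary dimension. Near $(a,b)$ the manifold $L\times M_2$ meets $C$ transversally, at this point only. By (I1), the coefficient we want is therefore the coefficient of $(a,b)$ in
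$$
\big(\Gamma\cdot(A\times M_2)\big)\cdot(L\times M_2)\ =\ \Gamma\cdot\big((A\cdot L)\times M_2\big)\ =\ A(a)\ \Gamma\cdot(\{a\}\times M_2).
$$
By (I2) it is $A(a)$ times the number of points $b'$ near $b$ with $q_2(b')=q_1(a')$, for generic $a'$ near $a$. As $q_1$ is open, $q_1(a')$ is outside the branch locus of $q_2$ for generic $a'$. So this number is $e_2(b)$.
\hfill$\blacksquare$

\begin{prop}\label{descent}
Let $A_1$ and $A_2$ be cycles in $M_1$ and $M_2$. There is a cycle $Z$ in $M'$ with $A_1=q_1^*Z$ and $A_2=q_2^*Z$ if and only if
\begin{equation}\label{eq.match}
\Gamma\cdot(A_1\times M_2)=\Gamma\cdot(M_1\times A_2).
\end{equation}
\end{prop}

\parag{Proof} The two sides have the same support exactly when $a\in|A_1|\Leftrightarrow b\in|A_2|$ for all $(a,b)\in\Gamma$. As the $q_i$ are surjective, this says that $|A_1|=q_1^{-1}(V)$ and $|A_2|=q_2^{-1}(V)$ for one set $V$. Then $V=q_1(|A_1|)$ is analytic of pure dimension. Both conditions of the proposition imply that such a $V$ exists, so we assume it.

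By lemma \ref{count}, applied to each side, (\ref{eq.match}) now means that $A_1(a)\,e_2(b)=e_1(a)\,A_2(b)$, that is
$$
\frac{A_1(a)}{e_1(a)}=\frac{A_2(b)}{e_2(b)},
$$
for generic $x\in V$, all $a\in q_1^{-1}(x)$ and all $b\in q_2^{-1}(x)$. If $A_i=q_i^*Z$ for $i=1,2$, both quotients equal $Z(x)$ by (\ref{eq.pb}).

Conversely, suppose that the equalities hold. Since $a$ and $b$ vary independently, the common value depends on $x$ alone. It is locally constant outside a nowhere dense analytic subset of $V$, hence generically constant on each irreducible component of $V$. These constants are the coefficients of a cycle $Z$, and $A_i=q_i^*Z$ by (\ref{eq.pb}).
\hfill$\blacksquare$

\subsection{The intersection cycle}

The following statement contains theorem 3.1.5 of [B-M].

\begin{thm}\label{main}
Let $X$ and $Y$ be cycles that intersect properly in a nearly smooth complex space $M$. There is exactly one cycle $X\cap_MY$ in $M$ such that, for every local model $q:\tilde M\to M'$,
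\begin{equation}\label{eq.push}
X\cap_MY=\frac{1}{\deg q}\,q_*(q^*X\cdot q^*Y)\qquad\text{on } M'.
\end{equation}
Moreover, for every local model,
\begin{equation}\label{eq.mult}
q^*(X\cap_MY)=q^*X\cdot q^*Y.
\end{equation}
\end{thm}

\parag{Proof} Take two local models over the same open set and consider in $M_1\times M_2$ the cycles
$$
X_1:=q_1^*X\times M_2,\quad Y_1:=q_1^*Y\times M_2,\quad X_2:=M_1\times q_2^*X,\quad Y_2:=M_1\times q_2^*Y.
$$
Each of them meets $\Gamma$ properly, by lemma \ref{count}. The cycles $X_i$ and $Y_j$ intersect properly: for $i=j$ by hypothesis, and for $i\neq j$ because they come from different factors. The set $\Gamma\cap|X_i|\cap|Y_j|$ is the inverse image of $|X|\cap|Y|$ under the open finite map $\Gamma\to M'$, so it has the expected dimension too.

Proposition \ref{descent} gives $\Gamma\cdot X_1=\Gamma\cdot X_2$ and $\Gamma\cdot Y_1=\Gamma\cdot Y_2$. By commutativity and associativity we may then replace one factor at a time:
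\begin{equation}\label{eq.swap}
\Gamma\cdot X_1\cdot Y_1\ =\ \Gamma\cdot X_2\cdot Y_1\ =\ \Gamma\cdot X_2\cdot Y_2 .
\end{equation}
This is condition (\ref{eq.match}) for $A_i:=q_i^*X\cdot q_i^*Y$. So a single cycle $Z$ satisfies $q_i^*Z=q_i^*X\cdot q_i^*Y$ for both $i=1$ and $i=2$.

Taking $q_1=q_2=q$ gives, for each model $q$, a cycle $Z_q$ with $q^*Z_q=q^*X\cdot q^*Y$. It is unique because $q^*$ is injective. Taking for $q_1$ and $q_2$ the restrictions of two models over the intersection of their images shows that the $Z_q$ agree on overlaps. They glue to a cycle satisfying (\ref{eq.mult}). Applying $q_*$ and (\ref{eq.deg}) gives (\ref{eq.push}), which determines the cycle since the models cover $M$.
\hfill$\blacksquare$

\parag{Remarks}
\begin{enumerate}[i)]
\item By (\ref{eq.mult}) and the injectivity of $q^*$, the product $\cap_M$ is local, bilinear, commutative and associative, and $X\cap_MY$ has support $|X|\cap|Y|$. On the regular part of $M$ it is the usual product, as one sees by taking $q=\id$.
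\item For generic $x\in|X|\cap|Y|$ and \emph{any} point $a$ over $x$ in a local model,
$$
(X\cap_MY)(x)=\frac{(q^*X\cdot q^*Y)(a)}{e_q(a)}.
$$
So if $X$ and $Y$ are integral, the denominator divides each of the local degrees over $x$.
\end{enumerate}

\parag{Example} Take, as in [B-M], the lines $X=\{x=z=0\}$ and $Y=\{y=z=0\}$ on the cone $M=\{xy=z^2\}$. For each $m\geq1$ the map $q(u,v)=(u^{2m},v^2,u^mv)$ is a model. It has $e_q(0)=2m$, \ $q^*X=m\,\{u=0\}$ and $q^*Y=\{v=0\}$. The origin thus has coefficient $m/2m=1/2$ in $X\cap_MY$, whatever $m$ is.

\section{Fundamental classes and analytic families}

\subsection{The fundamental class of a cycle}

A cycle $A$ of codimension $p$ in a manifold $N$ has a fundamental class $c^N_A$, a section of the local cohomology sheaf $\underline H^p_{|A|}(\Omega^p_N)$. For a holomorphic function $f$, let $[f]$ denote the class of $\frac{1}{2i\pi}\,df/f$ in the first local cohomology with support in $\{f=0\}$. We recall the following facts about manifolds (see [B.80] and [B-M 2] for the first two, [S-T] for the third).

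\begin{itemize}
\item[(C1)] The class $c_A^N$ is local, linear in $A$, $d$-closed, and killed by the ideal of $|A|$.
\item[(C2)] One has $c^N_{\Div f}=[f]$, and $c^N_{A\cdot B}=c^N_A\cup c^N_B$ for a proper intersection.
\item[(C3)] A section of $\underline H^p_{|A|}(\Omega^p_N)$ that vanishes near the generic points of $|A|$ is zero.
\end{itemize}

On a normal space $M$, let $\omega^r_M$ be the direct image of the sheaf of holomorphic $r$-forms on the regular part; this is the sheaf of [B.78]. For a local model $q$, the inverse image of the singular set has codimension at least $2$. So by Hartogs' theorem the pull-back of forms defines $q^*:\omega^\bullet_{M'}\to q_*\Omega^\bullet_{\tilde M}$, which respects $d$ and exterior products. The direct image of forms over the regular part defines $\Trace_q$ in the opposite direction, and $\Trace_q\circ\, q^*=(\deg q)\id$.

Since $q$ is finite, $q_*$ commutes with local cohomology. Both maps therefore act on local cohomology sheaves and satisfy the same identity there. In particular $q^*$ is injective on these sheaves; it also respects cup products. This splitting is the one used in [B-M].

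The next statement contains theorem 2.1.1 and proposition 3.2.1 of [B-M].

\begin{thm}\label{class}
Let $X$ be a cycle of codimension $p$ in a nearly smooth complex space $M$. There is exactly one section $c^M_X$ of $\underline H^p_{|X|}(\omega^p_M)$ which equals
$$
c(q):=\frac1{\deg q}\Trace_q\big(c^{\tilde M}_{q^*X}\big)
$$
on the image of every local model $q$. It satisfies
\begin{equation}\label{eq.class}
q^*c^M_X=c^{\tilde M}_{q^*X},
\end{equation}
it is $d$-closed, and it is killed by the ideal of $|X|$. If $X$ and $Y$ intersect properly, then $c^M_{X\cap_MY}=c^M_X\cup c^M_Y$.
\end{thm}

\parag{Proof} We show that, for two models over the same open set,
\begin{equation}\label{eq.two}
q_2^*\,c(q_1)=c^{M_2}_{q_2^*X}.
\end{equation}
This is enough. Applying $\Trace_{q_2}$ gives $c(q_1)=c(q_2)$, so the $c(q)$ glue to a section satisfying (\ref{eq.class}). The other assertions can be tested after applying the injective map $q^*$, and then they follow from (C1), (C2) and (\ref{eq.mult}).

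Equation (\ref{eq.two}) is local, and it is clear for $p=0$. For $p\geq 1$, shrink $M$ and choose successively functions $f_1,\dots,f_p$ vanishing on $|X|$ such that each $\{f_1=\dots=f_j=0\}$ has pure codimension $j$. Put
$$
D:=\Div f_1\cap_M\dots\cap_M\Div f_p .
$$
For any model we have $q^*\Div f_j=\Div(f_j\circ q)$. Indeed $M$ is smooth at a generic point of the hypersurface $\{f_j=0\}$. Over such a point there are coordinates in which the hypersurface is the first coordinate hyperplane and $q(z)=(z_1^{e},z_2,\dots,z_n)$, so both sides multiply the order of $f_j$ by $e$. Hence (\ref{eq.mult}) and (C2) give, for every model,
$$
c^{\tilde M}_{q^*D}=[f_1\circ q]\cup\dots\cup[f_p\circ q]=q^*\big([f_1]\cup\dots\cup[f_p]\big).
$$
Now $|X|$ is a union of components of $|D|$. So near a point of $|X|$ at which $|D|$ is smooth, $X=\lambda D$ for a rational number $\lambda$. There the class $\gamma:=\lambda\,[f_1]\cup\dots\cup[f_p]$ satisfies $q_i^*\gamma=c^{M_i}_{q_i^*X}$ for $i=1,2$. The case $i=1$ gives $c(q_1)=\gamma$, and the case $i=2$ is then (\ref{eq.two}). Thus (\ref{eq.two}) holds over the generic points of $|X|$, and by (C3) it holds everywhere.
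\hfill$\blacksquare$

\subsection{Analytic families of cycles}

Families enter only now. We follow the deduction in [B-M], and include it to show that their statements on families need nothing more from the construction.

A family $(X_s)_{s\in S}$ of cycles parametrized by a complex space is \emph{analytic} if, locally on $S\times M$, a fixed multiple of it is an analytic family of integral cycles. For integral cycles this is the usual notion. Suppose that the $X_s$ have codimension $p$ and that the graph $\mathcal X:=\{(s,x)\ /\ x\in|X_s|\}$ is analytic. Let $\omega^p_{S\times M/S}$ be the pull-back of $\omega^p_M$ to $S\times M$. A \emph{relative fundamental class} is a section of $\underline H^p_{\mathcal X}(\omega^p_{S\times M/S})$ that restricts to $c^M_{X_s}$ for each $s$. We quote two general facts.

\begin{itemize}
\item[(F1)] Analytic families stay analytic under direct image and pull-back by a branched covering of a normal space, and under proper intersection in a manifold ([B-M 1] ch.~IV, [B-M 2] ch.~VI and VII).
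\item[(F2)] In a manifold, a family of integral cycles with analytic graph has at most one relative fundamental class, and it has one exactly when it is analytic ([B.80], [B-M 2]).
\end{itemize}

\begin{cor}
Let $M$ be a nearly smooth complex space.
\begin{enumerate}[i)]
\item If $(X_s)_{s\in S}$ and $(Y_s)_{s\in S}$ are analytic families in $M$ and $X_s$ intersects $Y_s$ properly for each $s$, then the family $(X_s\cap_MY_s)_{s\in S}$ is analytic.
\item The statement {\em (F2)} holds in $M$.
\end{enumerate}
\end{cor}

\parag{Proof} Assertion i) follows from (\ref{eq.push}) and (F1).

For ii), work first over the image of a model $q$. By (F1) and (\ref{eq.deg}), the family $(X_s)$ is analytic if and only if $(q^*X_s)$ is. Since $q$ is finite, the pull-back of $q_*\Omega^p_{\tilde M}$ to $S\times M'$ is $(\id_S\times q)_*\Omega^p_{S\times\tilde M/S}$. So $q^*$ and its left inverse $\frac1{\deg q}\Trace_q$ have relative versions, which commute with restriction to each $s$. By theorem \ref{class} they carry relative fundamental classes of $(X_s)$ to relative fundamental classes of $(q^*X_s)$, and back. With (F2) this proves ii) over $M'$, including uniqueness. By uniqueness the local classes glue.
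\hfill$\blacksquare$

\parag{References}
\begin{itemize}
\item{[A-SK]} Andersson, M. and Samuelsson Kalm, H. {\it On proper intersections on a singular analytic space}, arXiv:2112.11247.
\item{[A.15]} Ansch\"utz, J. {\it Descent of algebraic cycles}, arXiv:1506.02437.
\item{[B.78]} Barlet, D. {\it Le faisceau $\omega_X^\bullet$ sur un espace analytique $X$ de dimension pure}, Lecture Notes in Math. 670, Springer (1978), pp. 187-204.
\item{[B.80]} Barlet, D. {\it Familles analytiques de cycles et classes fondamentales relatives}, Lecture Notes in Math. 807, Springer (1980), pp. 1-24.
\item{[B-M]} Barlet, D. and Magn\'usson, J. {\it On the nearly smooth complex spaces}, arXiv:1710.08105. Numbering refers to the version of October 2017.
\item{[B-M 1]} Barlet, D. and Magn\'usson, J. {\it Cycles analytiques complexes I}, Cours Sp\'ecialis\'es 22, SMF (2014).
\item{[B-M 2]} Barlet, D. and Magn\'usson, J. {\it Cycles analytiques complexes II}, Cours Sp\'ecialis\'es 27, SMF (2020).
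\item{[Ch]} Chirka, E. M. {\it Complex analytic sets}, Kluwer (1989).
\item{[D.69]} Draper, R. {\it Intersection theory in analytic geometry}, Math. Ann. 180 (1969), pp. 175-204.
\item{[Fult]} Fulton, W. {\it Intersection theory}, second edition, Springer (1998).
\item{[G-R]} Grauert, H. and Remmert, R. {\it Coherent analytic sheaves}, Grundlehren 265, Springer (1984).
\item{[Ki.92]} Kimura, S. {\it Fractional intersection and bivariant theory}, Comm. Algebra 20 (1992), pp. 285-302.
\item{[L.26]} Liu, Z. {\it Local structure of finite morphisms from smooth varieties}, arXiv:2612.27890.
\item{[S-T]} Siu, Y.-T. and Trautmann, G. {\it Gap-sheaves and extension of coherent analytic subsheaves}, Lecture Notes in Math. 172, Springer (1971).
\item{[V.89]} Vistoli, A. {\it Alexander duality in intersection theory}, Compositio Math. 70 (1989), pp. 199-225.
\item{[X.26]} Xu, Z. {\it Finite covers and quotient singularities}, arXiv:2612.24504.
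\end{itemize}

\end{document}
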